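\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\hn}{\hat{\mathfrak n}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fG}{\mathfrak G}
\newcommand{\cL}{\mathcal L}
\newcommand{\ex}{\mathbf e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
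\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Rationality and fusion rules for vertex operator algebras
associated to admissible representations of affine Lie algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $\g$ be a finite-dimensional simple Lie algebra of rank $r$ with dual
Coxeter number $h^\vee$. Write $L(\ell,\lambda)$ for the irreducible module of
level $\ell\neq-h^\vee$ and highest weight $\lambda$ over the affine Lie algebra
$\hg$, and $\omega$ for the Sugawara vector of $L(\ell,0)$. Each rational point
$z$ of the open fundamental alcove gives another Virasoro vector
$\omega_z=\omega+z(-2){\bf 1}$, and $(L(\ell,0),\omega_z)$ is a $\Q$-graded
vertex operator algebra.

For $\g=sl_2$ and an admissible level $\ell=-2+p/q$, Dong, Li and Mason [DLM]
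proved that $(L(\ell,0),\omega_z)$ is rational and that its irreducible modules
are the admissible ones (see also [AM]). They also found the fusion rules. If
$j_i=m_i-k_ip/q$ with $0\le m_i\le p-2$ and $0\le k_i\le q-1$, then
$L(\ell,j_1)\times L(\ell,j_2)$ is zero for $k_1+k_2\ge q$. Otherwise the $k_i$
add and the $m_i$ combine as at the integral level $p-2$. The proof rests on
explicit projections of singular vectors, and the answer agrees with [BF].

For general $\g$ at an admissible level, Arakawa [A2] classified the irreducible
highest weight $L(\ell,0)$-modules and proved complete reducibility in the
category $\mathcal O$. Lin [Lin] proved rationality for a family of Virasoro
vectors. The fusion rules have been studied mainly for the ordinary modules,
those with $\lambda$ dominant integral, which form a braided tensor category
[CHY]. Creutzig [C] determined their fusion rules for simply laced $\g$. Liu and
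Wang [LW] recently identified this category with a quantum group category; for
non-simply laced $\g$ they assume a Kazhdan--Lusztig equivalence whose proof is
announced. The ordinary modules are only a small part of the irreducible
$(L(\ell,0),\omega_z)$-modules, one in $q^r$ in the simply laced case if
$\ell+h^\vee=p/q$. For the others we know of no general result beyond $sl_2$.
(See [KRW] for $sl_3$ at level $-3/2$. The rules in [AY] and [FGP] concern a
different problem, with three Borel subalgebras in general position.)

In this paper we determine all $\g$ and $\ell$ for which $(L(\ell,0),\omega_z)$
is rational, and in every such case we determine all the fusion rules.

We first prove the converse of the results of Arakawa and Lin. Thus
$(L(\ell,0),\omega_z)$ is rational {\em if and only if} $\ell$ is admissible
(Theorem \ref{trat}).

Now let $\ell$ be admissible and $\kappa=\ell+h^\vee=p/q$. Each irreducible
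module can be written as $L(\mu;\beta)$, where $\mu$ lies in the finite set $C$
of highest weights of ordinary modules and $\beta$ is a coweight. Its highest
weight is congruent to $-\kappa\beta$ modulo the weight lattice. For a root
$\alpha$ let $q_\alpha$ be the denominator of $2\kappa/(\alpha,\alpha)$. Let
$c(\beta_1,\beta_2)$ be the number of positive roots $\alpha$ for which the least
nonnegative residues of $(\alpha,\beta_1)$ and $(\alpha,\beta_2)$ modulo
$q_\alpha$ add up to at least $q_\alpha$. Our main result (Theorem \ref{tmain})
is that
$$
L(\mu_1;\beta_1)\times L(\mu_2;\beta_2)=
\begin{cases}
\sum_{\nu\in C}N_{\mu_1\mu_2}^{\nu}\,L(\nu;\beta_1+\beta_2)&\text{if }c(\beta_1,\beta_2)=0,\\
0&\text{otherwise,}
\end{cases}
$$
where the $N_{\mu_1\mu_2}^\nu$ are the Kac--Walton numbers (\ref{eKW}). There is
no restriction on the type of $\g$ or on the admissible level.

The proof needs no formula for singular vectors. Intertwining operators are dual
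to the zeroth homology of a current algebra on the three-punctured line. We move
$z$ from alcove to alcove and show that crossing a wall only shifts this
homology. It follows that the homology of the three modules above is that of
three ordinary modules, moved up by $c(\beta_1,\beta_2)$ degrees (Theorem
\ref{tshift}). For ordinary modules the formula is the one given by [C] and [LW].
Since we need it unconditionally in all types, we derive it from a vanishing
theorem (Theorem \ref{tvan}), which at integral levels is due to Teleman [T1].

The shift of degree also bears on a difficulty pointed out in [DLM, Remark 5.2],
namely that the Verlinde formula gives negative numbers. In Section 6 we show
that the Verlinde number is $(-1)^c$ times the dimension of the homology in
degree $c=c(\beta_1,\beta_2)$.

The localization used to cross a wall is a form of Arkhipov's twisting functor
([Ar], [AL]). Such functors, and the related Enright functors, were applied to
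admissible modules in [A1] and [GS]. Lemma \ref{lsym}(a) is a homological form
of Li's construction [Li]. Lemma \ref{lbott} adapts Demazure's proof of Bott's
theorem [D], and Proposition \ref{pfac} is an analogue of Teleman's
factorization theorem [T2]. The use of the BGG resolution to compute fusion
rules at integral levels goes back to [Ku] and [T1].

\section{Highest weight modules associated to alcoves}

Let $\h$ be a Cartan subalgebra of $\g$, $\Delta_+$ the set of positive roots,
$\alpha_1,\dots,\alpha_r$ the simple roots, $W$ the Weyl group and $\rho$ the
Weyl vector. Let $\theta$ and $\theta_s$ be the highest root and the highest
short root; in the simply laced case all roots count as short. We identify $\h$
with $\h^*$ by the invariant form with $(\theta,\theta)=2$, and set
$r^\vee=2/(\theta_s,\theta_s)$. Let $P$ and $P^\vee$ be the weight and coweight
lattices. For a dominant weight $\mu\in P_+$ let $E_\mu$ be the irreducible
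$\g$-module of highest weight $\mu$.

Let $\hg=\g[t,t^{-1}]\oplus\C K$ and $X(n)=X\otimes t^n$. We fix $\ell$ with
$\kappa=\ell+h^\vee\ne0$. Unless otherwise stated, $\hg$-modules are restricted
of level $\ell$. We write $M(\lambda)$, $L(\lambda)=L(\ell,\lambda)$ and $V(\mu)$
for the Verma module, its irreducible quotient and the Weyl module induced from
$E_\mu$. A module is {\em graded} if it has a weight decomposition for
$\h\oplus\C K\oplus\C d$, where $d$ is the degree derivation. Shifts of the
$d$-grading are suppressed.

We regard a real root $a=\alpha+n\delta$ as the function $a(x)=(\alpha,x)+n$ on
$\h_\R$. A point is {\em regular} if no real root vanishes there, and the
components of the set of regular points are the {\em alcoves}. Throughout, $z$ is
a fixed rational point with $0<(\alpha,z)<1$ for $\alpha\in\Delta_+$. The group
$W\ltimes P^\vee$ acts on $\h$ by affine maps. For $w$ in this group and
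$\xi,\lambda\in\h$ set
$$
\la\xi,a\ra=\frac{2((\xi,\alpha)+n\kappa)}{(\alpha,\alpha)},\qquad
w*\xi=\kappa\,w(\xi/\kappa),\qquad w\cdot\lambda=w*(\lambda+\rho)-\rho .
$$

For a regular point $x$ let $\hn_x$ be the sum of $t\h[t]$ and the root spaces
$\hg_a$ with $a(x)>0$. It is conjugate under the affine Weyl group to the standard
subalgebra $\hn_z$. Its Weyl vector $\hat\rho_x$ has finite part
\begin{equation}\label{erho}
\rho_x=\rho+\sum_{\alpha\in\Delta_+}\lfloor(\alpha,x)\rfloor\,\alpha .
\end{equation}
A highest weight module for $\hn_x$ has {\em parameter} $\xi$ if $\h$ acts on its
highest weight vector by $\xi-\rho_x$. Its {\em numerator} is its character
multiplied by $\ex^{\hat\rho_x}\prod(1-\ex^{-a})$, the product being over the
roots of $\hn_x$ with multiplicity. Let $M_x[\xi]$ and $L_x[\xi]$ be the Verma
module and the irreducible module with parameter $\xi$.

For $\beta\in P^\vee$ let $M^\beta$ be the pullback of $M$ by the automorphism
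$$
X_\alpha(n)\mapsto X_\alpha(n+(\alpha,\beta)),\qquad
H(n)\mapsto H(n)+\delta_{n,0}(H,\beta)K\qquad(X_\alpha\in\g_\alpha,\ H\in\h).
$$
Since $\sum_{\alpha\in\Delta_+}(\alpha,\beta)\alpha=h^\vee\beta$, we have
$L_x[\xi]^\beta\cong L_{x+\beta}[\xi+\kappa\beta]$. This operation preserves weak
$L(\ell,0)$-modules [Li]. Hence so does twisting by any element of the affine
Weyl group.

A {\em crossing} $(x,y,a)$ consists of regular points $x,y$ in adjacent alcoves
and the unique real root $a$ with $a(x)<0<a(y)$. Then $-a$ is simple for $\hn_x$,
$a$ is simple for $\hn_y$, and $\hat\rho_y=\hat\rho_x+a$. Given a crossing, we
choose $e\in\hg_a$ and $f\in\hg_{-a}$ with $[e,f]=a^\vee$. The subalgebra
$\fs\cong sl_2$ which they generate normalizes $\fu=\hn_x\cap\hn_y$ and the
opposite subalgebra $\fu^-$. If $e$ is injective on a module $M$, we form the Ore
localization $M[e^{-1}]$ and set
$$TM=M[e^{-1}]/M .$$
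The functor $T$ is exact on such modules, and $e$ is surjective and locally
nilpotent on $TM$. For an operator $X$ killed by a power of $\ad e$ and $n\ge1$,
\begin{equation}\label{eore}
Xe^{-n}=\sum_{j\ge0}\binom{n+j-1}{j}e^{-n-j}(\ad e)^j(X).
\end{equation}
In particular $M[e^{-1}]$ is restricted.

\begin{lem}\label{lV}
If $M$ is a weak $L(\ell,0)$-module, so is $TM$.
\end{lem}

\pf By the commutator formula, $\ad e$ acts locally nilpotently on the span of
the modes of the maximal ideal of the universal affine vertex algebra $V(0)$.
These modes kill $M$, so by (\ref{eore}) they kill $M[e^{-1}]$. \eop

If $v$ is a highest weight vector for $\hn_x$ with parameter $\xi$, then $fv=0$
and $a^\vee v=(\la\xi,a\ra+1)v$. Hence
\begin{equation}\label{esl2}
fe^nv=-n(n+\la\xi,a\ra)e^{n-1}v ,
\end{equation}
and in the localization this holds for all $n\in\Z$. The next lemma is
essentially known (cf.\ [AL], [A1]).

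\begin{lem}\label{lT}
Let $(x,y,a)$ be a crossing.

(a) Let $M$ be a highest weight module for $\hn_x$ with parameter $\xi$, on which
$e$ is injective. If $\la\xi,a\ra$ is not a positive integer, then $TM$ is a
highest weight module for $\hn_y$ with the same parameter and the same numerator.

(b) If $\la\xi,a\ra\notin\Z$, then $e$ is injective on $L_x[\xi]$, and
$TM_x[\xi]\cong M_y[\xi]$, $TL_x[\xi]\cong L_y[\xi]$.

(c) If $\la\xi,a\ra$ is a negative integer, then $L_x[\xi]\cong L_y[s_a*\xi]$.
\end{lem}

\pf (a) The class of $e^{-1}v$ in $TM$ is nonzero. It is killed by $e$, and by
(\ref{eore}) it is killed by $\fu$. So it is a highest weight vector for $\hn_y$
with parameter $\xi$. It generates $TM$, by (\ref{esl2}) and the equality
$M[e^{-1}]=U(\fu^-)\C[e,e^{-1}]v$. The numerators agree because
\begin{equation}\label{ech}
(1-\ex^{a})\ch M=\ch(M/eM),\qquad(1-\ex^{-a})\ch TM=\ex^{-a}\ch(M/eM).
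\end{equation}

(b) Write $L_x=L_x[\xi]$ and $L_y=L_y[\xi]$. A weight vector of $L_x$ killed by
$e$ would generate a finite-dimensional $\fs$-module, whereas $a^\vee$ has no
integral eigenvalue. So $e$ is injective on $L_x$, and likewise $f$ is injective
on $L_y$. The assertion on Verma modules follows from (a). Also by (a), $L_y$ is
a quotient of $TL_x$, on which $f$ is injective for the same reason. By
(\ref{ech}) we get $\ch(L_y/fL_y)\le\ex^{-a}\ch(L_x/eL_x)$. The crossing
$(y,x,-a)$ gives the opposite inequality. Hence $\ch TL_x=\ch L_y$.

(c) Here $L_x[\xi]$ is $\fs$-integrable, and the reflection $s_a$ takes $v$ to a
highest weight vector for $\hn_y$ with parameter $s_a*\xi$. \eop

Suppose now that $\kappa=p/q$ with $p,q$ coprime positive integers, and let
$q_\alpha$ be the denominator of $2\kappa/(\alpha,\alpha)$. We call
$a=\alpha+n\delta$ {\em integral} if $q_\alpha$ divides $n$. For any $\xi\in P$
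this is equivalent to $\la\xi,a\ra\in\Z$. Set $\vartheta=\theta$ if $q$ is prime
to $r^\vee$, and $\vartheta=\theta_s$ otherwise. The simple integral roots are
$$\gamma_0=-\vartheta+q_\vartheta\delta,\qquad\gamma_j=\alpha_j\quad(1\le j\le r).$$
Their reflections $s_0,\dots,s_r$ generate an affine Coxeter group $\hat W$, with
length function $l$ and sign $\varepsilon$. The hyperplanes of the integral roots
cut $\h_\R$ into {\em chambers}, which $\hat W$ permutes simply transitively. Let
$A$ be the chamber containing $z$. As $A$ is convex, any two alcoves in $A$ are
joined by a sequence of crossings with non-integral roots. Set
$$
C=\{\mu\in P\mid\la\mu+\rho,\gamma_j\ra>0\text{ for all }j\}
=\{\mu\in P_+\mid(\mu+\rho,\vartheta^\vee)<p\},
$$
and define $\bar C$ by the inequalities $\la\mu+\rho,\gamma_j\ra\ge0$. Then
$\bar C$ is a fundamental domain for the dot action of $\hat W$ on $P$. The level
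$\ell$ is {\em admissible} exactly when $\kappa\in\Q_{>0}$ and $0\in C$ ([KW1],
[KW2]). We assume this for the rest of the section, and recall two results of
Arakawa.

\begin{thm}\label{tA}
(a) {\rm[A2]} The module $L(\lambda)$ is a weak $L(\ell,0)$-module if and only if
$\lambda=w\cdot\mu$, where $\mu\in C$ and $w\in W\ltimes P^\vee$ takes all
positive integral roots to positive roots. Every weak $L(\ell,0)$-module in the
category $\mathcal O$ is completely reducible.

(b) {\rm[A1]} For $\nu\in C$, the module $L(\nu)$ has a resolution whose $i$-th
term is the direct sum of the $M(w\cdot\nu)$ with $w\in\hat W$, $l(w)=i$.
\end{thm}

Let $P_\ell$ be the set of weights $\lambda$ in (a). They satisfy
$\la\lambda+\rho,a\ra\ne0$ for every real root $a$. For a regular point $x$ define
$w_x\in\hat W$ by $x\in w_xA$. For $\mu\in C$ and $\beta\in P^\vee$ set
\begin{equation}\label{epar}
\lambda(\mu,\beta)=w_{z+\beta}\cdot\mu-\kappa\beta,\qquad
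L(\mu;\beta)=L(\lambda(\mu,\beta)).
\end{equation}
For example, $\lambda(\mu,\beta)=\mu-\kappa\beta$ if
$0\le(\alpha,\beta)<q_\alpha$ for all $\alpha\in\Delta_+$.

\begin{lem}\label{lpar}
The set $P_\ell$ consists of the weights $\lambda(\mu,\beta)$. For fixed $\beta$,
the map $\mu\mapsto\lambda(\mu,\beta)$ is a bijection from $C$ onto
$P_\ell\cap(P-\kappa\beta)$.
\end{lem}

\pf Every $w\in W\ltimes P^\vee$ has the form $x\mapsto w'x-\beta$ with
$w'\in\hat W$. The condition in Theorem \ref{tA}(a) says that $w^{-1}z\in A$,
that is, $w'=w_{z+\beta}$. This gives the first assertion. For fixed $\beta$ the
map is injective, and its image consists of those $\lambda\in P-\kappa\beta$ for
which $(\lambda+\rho)/\kappa+\beta$ and $z+\beta$ lie in the same chamber. If
$\kappa(\beta-\beta')\in P$, then $q_\alpha$ divides $(\alpha,\beta-\beta')$ for
all $\alpha$, so translation by $\beta-\beta'$ permutes the chambers. Thus the
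image depends only on the coset $P-\kappa\beta$. \eop

We extend $L(\mu;\beta)$ to a family of modules indexed by the regular points:
$$\cL_x(\mu;\beta)=L_x[\,w_{x+\beta}*(\mu+\rho)-\kappa\beta\,].$$
Then $\cL_z(\mu;\beta)=L(\mu;\beta)$ and
\begin{equation}\label{eflow}
\cL_x(\mu;\beta)^{\beta'}\cong\cL_{x+\beta'}(\mu;\beta-\beta').
\end{equation}
For $x\in\h_\R$ and $\beta_1,\beta_2\in P^\vee$ set
\begin{equation}\label{ec}
b(x)=\sum_{\alpha\in\Delta_+}\Big\lfloor\frac{(\alpha,x)}{q_\alpha}\Big\rfloor,\qquad
c(\beta_1,\beta_2)=b(\beta_1+\beta_2)-b(\beta_1)-b(\beta_2).
\end{equation}
This $c$ is the number described in the introduction. Note that
$b(z+\beta)=b(\beta)$.

\begin{coro}\label{ccross}
Let $(x,y,\alpha+n\delta)$ be a crossing with $\alpha\in\Delta_+$. Then
$b(y+\beta)-b(x+\beta)$ is $0$ or $1$. In the first case Lemma \ref{lT}(b)
applies to $\cL_x(\mu;\beta)$ and $T\cL_x(\mu;\beta)\cong\cL_y(\mu;\beta)$. In
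the second case $\cL_x(\mu;\beta)\cong\cL_y(\mu;\beta)$.
\end{coro}

\pf By (\ref{eflow}) we may take $\beta=0$. If $a=\alpha+n\delta$ is not
integral, then $b(y)=b(x)$ and $w_y=w_x$. If it is integral, then $b(y)=b(x)+1$
and $w_y=s_aw_x$. In that case $a$ is negative on $w_xA$, so Lemma \ref{lT}(c)
applies. \eop

\section{The rationality of $(L(\ell,0),\omega_z)$}

The degree operator of $\omega_z$ is $L_z(0)=L(0)-z(0)$. Thus $\hg_a$ has degree
$-a(z)$, and the eigenspaces of $L_z(0)$ in every $L(\lambda)$ are
finite-dimensional. Following [DLM], we call $(L(\ell,0),\omega_z)$ {\em rational}
if all its $\Q_+$-graded weak modules are completely reducible.

\begin{thm}\label{trat}
Let $\ell\ne-h^\vee$ be a complex number. Then $(L(\ell,0),\omega_z)$ is rational
if and only if $\ell$ is admissible. In that case its irreducible modules are the
$L(\lambda)$, $\lambda\in P_\ell$. Otherwise there is a weak $L(\ell,0)$-module
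in the category $\mathcal O$ which is not completely reducible.
\end{thm}

\pf Suppose that $\ell$ is not admissible. If $\kappa\notin\Q_{>0}$, then $V(0)$
is simple [GK]. So the reducible Verma module $M(0)$ is a $\Q_+$-graded weak
$L(\ell,0)$-module, and we are done.

Let $\kappa\in\Q_{>0}$. Choose a crossing $(x,y,a)$ with $x\in A$ and
$a=-\gamma_0$. Since $0\notin C$, the integer $m=\la\rho,a\ra$ is nonnegative. By
Lemmas \ref{lV} and \ref{lT}, $L=L_x[\rho]$ is a weak $L(\ell,0)$-module with the
same numerator as $L_z[\rho]=L(\ell,0)$. The vectors of $L$ killed by a power of
$e$ form a submodule, which by (\ref{esl2}) does not contain the highest weight
vector $v$. So $e$ is injective on $L$, and $TL$ is a weak $L(\ell,0)$-module.
Its weight spaces are finite-dimensional, and its weights lie below that of
$e^{-1}v$ in the order defined by $\hn_y$. A twist by the affine Weyl group
therefore makes it a $\Q_+$-graded weak module in $\mathcal O$. It suffices to
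show that $TL$ is not completely reducible.

Let $m>0$. The vectors of $TL$ killed by a power of $f$ form a submodule, which
contains the class of $e^{-1}v$ by (\ref{esl2}). This submodule is a nonzero
direct sum of finite-dimensional $\fs$-modules, so $e$ is not surjective on it.
As $e$ is surjective on $TL$, it is not a direct summand.

Let $m=0$, so that $s_0$ fixes $\Xi=\ell\Lambda_0+\hat\rho_z$. By Lemma
\ref{lT}(a), $TL$ is a highest weight module with the same numerator as $L$. If
it were completely reducible, it would be $L_y[\rho]$, which is the twist of $L$
by $s_0$. The numerator of $L(\ell,0)$ would then be $s_0$-invariant. Now $\Xi$ is
dominant for $\hat W$ with stabilizer $\{1,s_0\}$. By the character formula of
Kashiwara and Tanisaki [KT, Theorem 1.1], the numerator is
$$\sum_{w\in\hat W,\ w\ge s_0}(-1)^{l(w)-1}Q_{s_0,w}(1)\,\ex^{w\Xi},$$
where the $Q_{s_0,w}$ are the inverse Kazhdan--Lusztig polynomials. They equal
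$1$ for $l(w)\le3$. Choose $s_j$ not commuting with $s_0$. The coefficient of
$\ex^{s_j\Xi}$ comes from $w=s_js_0$ alone and is $-1$. The coefficient of
$\ex^{s_0s_j\Xi}$ comes from $w=s_0s_j$ and $w=s_0s_js_0$ and is $0$. This is a
contradiction.

The other implication is due to Arakawa and Lin; we give a short deduction valid
for every $z$. Let $\ell$ be admissible. By [AE2, Theorem 3.4], the Zhu algebra
of $(L(\ell,0),\omega)$ is a finite product of primitive quotients of $U(\g)$,
whose central characters are those of weights in $P_\ell$. These characters are
regular, so the fibres of $\h^*\to\h^*/W$ over them are reduced. By the
Harish-Chandra homomorphism, $\h$ acts semisimply on the $\hn_z$-invariants of
any weak module, and hence so does $L(0)$.

Let $U$ be a $\Q_+$-graded weak module and $U^0$ the submodule generated by its
$\hn_z$-invariants. By Theorem \ref{tA}(a), $U^0$ is a direct sum of modules
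$L(\lambda)$, $\lambda\in P_\ell$. If $U\ne U^0$, then $U/U^0$ contains some
$L(\lambda)$; let $U^1$ be its preimage. The nilpotent part of an element of
$\h\oplus\C L(0)$ acting on $U^1$ induces a module map $L(\lambda)\to U^0$. If
this map were nonzero, a quotient of $U^1$ would be a self-extension of
$L(\lambda)$ with a non-semisimple action on its $\hn_z$-invariants. So $U^1$ is
a weight module. It is then a sum of modules in $\mathcal O$, and Theorem
\ref{tA}(a) gives $U^1=U^0$, a contradiction. \eop

\section{Intertwining operators and wall-crossing}

From now on $\ell$ is admissible. Let $\fG=\g\otimes\C[t,t^{-1},(t-1)^{-1}]$. Let
$Z$ be a highest weight module for $\hn_z$, and let $M$ and $N$ be graded modules.
Let $N'$ be the graded dual of $N$, with $(X\phi)(u)=-\phi(Xu)$; it has level
$-\ell$. We assume that the weights of $N$ occur in finitely many highest weight
modules, for various $\hn_x$. Then each vector of $N'$ is killed by
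$\g\otimes t^{-n}$ for large $n$. We let $\fG$ act on $Z$, $M$ and $N'$ through
the expansions in $t-1$, $t$ and $t^{-1}$, respectively. The central terms cancel
by the residue theorem, and we define relative Lie algebra homology groups
$$H_i(Z,M;N)=H_i(\fG,\h;Z\otimes M\otimes N').$$
They are zero for $i<0$.

Let $Z,M,N$ be irreducible $(L(\ell,0),\omega_z)$-modules. Evaluating an
intertwining operator of type $\binom{N}{Z\ M}$ at $1$ gives a linear form on
$Z\otimes M\otimes N'$, and the Jacobi identity for the currents says that this
form is $\fG$-invariant. It is well known that each invariant form comes from
exactly one intertwining operator (see [HL] and [FB, Theorem 9.3.3]). Thus
\begin{equation}\label{eint}
\text{the fusion rule of type }\binom{N}{Z\ M}\text{ is }\dim H_0(Z,M;N)^*.
\end{equation}
It is the same for $\omega$ and for all $\omega_z$, since these have the same
operator $L(-1)$.

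\begin{lem}\label{lsym}
(a) For $\beta\in P^\vee$ we have $H_i(Z,M^\beta;N^\beta)\cong H_i(Z,M;N)$.

(b) If $M$ and $N$ are highest weight modules for $\hn_z$, then
$H_i(Z,M;N)\cong H_i(M,Z;N)$.
\end{lem}

\pf In each case one coefficient module is isomorphic to the pullback of the
other by an automorphism of $\fG$ fixing $\h$.

(a) Take the automorphism which multiplies the $\g_\alpha$-component by
$t^{(\alpha,\beta)}$. On $Z$ it is induced by the invertible operator
$\exp(\sum_{n\ge1}(-1)^{n-1}\beta(n)/n)$, apart from scalars added to the elements
$H\otimes g(t)$, $H\in\h$. On $M$ and $N'$ it gives the twist by $\beta$, again
apart from such scalars. The three scalars are $\ell(H,\beta)$ times the residues
of $g(t)dt/t$ at $1$, $0$ and $\infty$, so they cancel.

(b) Take $t\mapsto1-t$. It interchanges the local coordinates at $0$ and $1$ up to
sign. A rescaling of a local coordinate is induced by an exponential of $d$. On
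$N'$ a translation of $t$ is induced by an exponential of the transpose of
$L(-1)$, which is locally nilpotent. \eop

\begin{lem}\label{lzero}
Let $e=X_\alpha\otimes t^n$. If $e$ is bijective on one of $Z,M,N'$ and locally
nilpotent on the other two, then $H_*(Z,M;N)=0$.
\end{lem}

\pf On $\Lambda^i\fG\otimes Z\otimes M\otimes N'$, the element $e$ acts as the sum
of a bijection and a locally nilpotent operator commuting with it. So it acts
bijectively on the absolute homology of $\fG$. It also acts there as zero, so the
absolute homology vanishes. There is a Hochschild--Serre spectral sequence with
$E^2_{ij}=H_i(Z,M;N)\otimes\Lambda^j\h$ converging to the absolute homology. The
first nonzero $E^2_{i0}$, if there were one, would survive. \eop

\begin{lem}\label{lcross}
Let $(x,y,a)$ be a crossing such that $e$ is locally nilpotent on $Z$. Let
$N=L_x[\xi]$ and $i\in\Z$.

(a) If $e$ is injective on $M$, then $H_i(Z,M;N)\cong H_{i+1}(Z,TM;N)$.

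(b) If $e$ is locally nilpotent on $M$ and $\la\xi,a\ra\notin\Z$, then
$H_{i+1}(Z,M;N)\cong H_i(Z,M;TN)$.
\end{lem}

\pf Take the long exact homology sequences of
$$0\to M\to M[e^{-1}]\to TM\to0,\qquad0\to(TN)'\to(N[e^{-1}])'\to N'\to0 .$$
The operator $e$ is bijective on the two middle terms. It is locally nilpotent on
$N'$, because $-a$ is a root of $\hn_x$. By Lemma \ref{lzero} the middle terms
contribute no homology. \eop

\begin{thm}\label{tshift}
Let $\mu_1,\mu_2,\nu\in C$, $\beta_1,\beta_2\in P^\vee$ and
$c=c(\beta_1,\beta_2)$. For all $i\in\Z$,
$$
H_{i+c}\big(L(\mu_1;\beta_1),L(\mu_2;\beta_2);L(\nu;\beta_1+\beta_2)\big)\cong
H_i\big(L(\mu_1),L(\mu_2);L(\nu)\big).
$$
\end{thm}

\pf Let $Z$ be any highest weight module for $\hn_z$. Set
$\beta_3=\beta_1+\beta_2$, $M_x=\cL_x(\mu_2;\beta_2)$ and $N_x=\cL_x(\nu;\beta_3)$.
Consider a crossing $(x,y,\alpha+n\delta)$ with $\alpha\in\Delta_+$. The expansion
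of $e$ at $t=1$ lies in $\g_\alpha[[t-1]]$, so $e$ is locally nilpotent on $Z$,
whatever $n$ is. Put $\epsilon_j=b(y+\beta_j)-b(x+\beta_j)$. By Corollary
\ref{ccross} and Lemma \ref{lcross},
$$
H_i(Z,M_x;N_x)\cong H_{i+1-\epsilon_2}(Z,M_y;N_x)\cong
H_{i+\epsilon_3-\epsilon_2}(Z,M_y;N_y).
$$
In the second step we used that $e\in\hn_y$ is locally nilpotent on $M_y$. Any
two adjacent alcoves give such a crossing in one of the two orders. So, up to
isomorphism,
$$H_{i+b(x+\beta_3)-b(x+\beta_2)-b(\beta_1)}(Z,M_x;N_x)$$
is independent of the regular point $x$. Compare $x=z$ with $x=z-\beta_2$, and at
the latter point twist by $\beta_2$. By Lemma \ref{lsym}(a) and (\ref{eflow}),
\begin{equation}\label{ehalf}
H_{i+c(\beta_1,\beta_2)}\big(Z,L(\mu_2;\beta_2);L(\nu;\beta_1+\beta_2)\big)\cong
H_i\big(Z,L(\mu_2);L(\nu;\beta_1)\big).
\end{equation}
Now take $Z=L(\mu_1;\beta_1)$. By Lemma \ref{lsym}(b) the right side is
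$H_i(L(\mu_2),L(\mu_1;\beta_1);L(\nu;\beta_1))$. Apply (\ref{ehalf}) to this
space, with the pair $(0,\beta_1)$ in place of $(\beta_1,\beta_2)$. Since
$c(0,\beta_1)=0$, we obtain $H_i(L(\mu_2),L(\mu_1);L(\nu))$. Lemma
\ref{lsym}(b) finishes the proof. \eop

\section{A vanishing theorem and the fusion rules}

For $\mu\in P_+$ and $\lambda,\nu\in C$ define
\begin{equation}\label{eKW}
N_{\mu\lambda}^\nu=\sum_{w\in\hat W}\varepsilon(w)\dim(E_\mu)_{w\cdot\nu-\lambda}.
\end{equation}
If $q$ is prime to $r^\vee$, this is the Kac--Walton formula for the fusion rules
at the integral level $p-h^\vee$. We shall see that (\ref{eKW}) is an Euler
characteristic, and that for $\mu\in C$ only the zeroth homology contributes.

Let $E_\mu(u)$ be the evaluation module at $t=u$, and let
$\fb=\h\oplus\hn_z\subset\g[t]$. By the Poincar\'e--Birkhoff--Witt theorem, the
$\fG$-module $V(\mu)\otimes M\otimes N'$ is induced from $\g[t,t^{-1}]$. So
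Shapiro's lemma gives
\begin{equation}\label{esh1}
H_i(V(\mu),M;N)\cong H_i(\g[t,t^{-1}],\h;E_\mu(1)\otimes M\otimes N').
\end{equation}
For a finite-dimensional $\fb$-module $D$ on which $\h$ is semisimple, and for
$\nu\in C$, set $F_i(D;\nu)=H_i(\fb,\h;D\otimes L(\nu)')$. If $D$ is graded and
$\Ind D$ is the induced $\hg$-module of level $\ell$, Shapiro's lemma also gives
\begin{equation}\label{esh2}
H_i(V(\mu),\Ind D;L(\nu))\cong F_i(D\otimes E_\mu(1);\nu).
\end{equation}
The module $L(\nu)'$ is the twist of $L(\nu)$ by the Chevalley involution. Hence
Theorem \ref{tA}(b) provides a resolution of it by free $U(\hn_z)$-modules, with
generators of weights $-w\cdot\nu$. So $F_*(D;\nu)$ is the homology of a
finite-dimensional complex, functorial in $D$, whose terms are sums of weight
spaces:
\begin{equation}\label{eB}
B_i(D)=\bigoplus_{l(w)=i}D_{w\cdot\nu}.
\end{equation}
Set $h_i(\lambda,\mu;\nu)=\dim H_i(V(\mu),M(\lambda);L(\nu))$. Taking
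$D=\C_\lambda\otimes E_\mu(1)$ we get
\begin{equation}\label{eeuler}
\sum_i(-1)^ih_i(\lambda,\mu;\nu)=N_{\mu\lambda}^\nu .
\end{equation}
Call $\mu\in P_+$ {\em acyclic} if $h_i(\lambda,\mu;\nu)=0$ for all $i>0$ and all
$\lambda,\nu\in C$. By (\ref{eB}), $0$ is acyclic and
$h_0(\lambda,0;\nu)=\delta_{\lambda,\nu}$.

For every root $\alpha$, positive or negative, $\g_\alpha[[t-1]]$ acts locally
nilpotently on $V(\mu)$. So if $(x,y,a)$ is any crossing inside $A$ and $e$ is
injective on $M$, the two parts of Lemma \ref{lcross} give
\begin{equation}\label{emove}
H_i(V(\mu),M;L_x[\nu+\rho])\cong H_i(V(\mu),TM;L_y[\nu+\rho]).
\end{equation}

\begin{lem}\label{lbott}
Let $\eta\in P$ and $0\le j\le r$, and suppose that
$m=\la\eta+\rho,\gamma_j\ra\ge0$. There is a graded module $R$ such that
$H_*(V(\mu),R;L(\nu))=0$ for all $\mu\in P_+$ and $\nu\in C$, and such that
$R=M(\eta)$ if $m=0$, while for $m>0$ there is an exact sequence
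$$0\to M(\eta)\to R\to M(s_j\cdot\eta)\to0 .$$
\end{lem}

\pf Choose a crossing $(x,y,\gamma_j)$ with $y\in A$, and set $\xi=\eta+\rho$. Let
$I$ be the Verma module of highest weight $-1$ for $\fs$, with $e$ as raising
operator. If $Y$ is a sum of finite-dimensional $\fs$-modules, then
\begin{equation}\label{esing}
H_*(\fs,\C\gamma_j^\vee;I\otimes Y)=0 .
\end{equation}
Indeed, this is the weight $1$ subspace of $H_*(\C e;Y)$, and the weights of
$H_0(\C e;Y)$ are at most $0$, while those of $H_1(\C e;Y)$ are at least $2$.

Tensor $I$ with the irreducible $\fs$-module of dimension $m+1$, and let $R^0$ be
the generalized Casimir eigenspace containing the highest weight vector. It is a
direct summand. It equals $I$ if $m=0$. For $m>0$ it has a Verma submodule of
highest weight $m-1$ with Verma quotient of highest weight $-m-1$. Extend the
action to $(\fs+\h+\C K)\oplus\fu$ so that $\fu$ acts as zero and the highest
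weight is $\xi-\rho_y$, of level $\ell$. The induced $\hg$-module $R_y$ is
$M_y[\xi]$ if $m=0$. Otherwise it has the submodule $M_y[\xi]$ with quotient
$M_y[s_j*\xi]$.

By Lemma \ref{lT}(c), $L_y[\nu+\rho]$ is also a highest weight module for $\hn_x$,
so both $e$ and $f$ are locally nilpotent on its graded dual. Therefore
$Y=H_*(\fu;E_\mu(1)\otimes L_y[\nu+\rho]')$ is a sum of finite-dimensional
$\fs$-modules. By (\ref{esh1}) and Shapiro's lemma, the Hochschild--Serre spectral
sequence for the ideal $\fu$ converges to $H_*(V(\mu),R_y;L_y[\nu+\rho])$. Its
second page is a direct summand of $H_*(\fs,\C\gamma_j^\vee;R^0\otimes Y)$, which
is zero by (\ref{esing}).

Finally join $y$ to $z$ by crossings inside $A$, and let $R$ be the image of $R_y$
under the corresponding functors $T$. The lemma follows from Lemma \ref{lT}(b),
the exactness of $T$ and (\ref{emove}). \eop

\begin{coro}\label{cquot}
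For $\mu\in P_+$ and $\lambda,\nu\in C$, the natural map from
$H_0(V(\mu),M(\lambda);L(\nu))$ to $H_0(V(\mu),L(\lambda);L(\nu))$ is an
isomorphism.
\end{coro}

\pf The functor $H_0(V(\mu),-;L(\nu))$ is right exact, so it kills each
$M(s_j\cdot\lambda)$ by Lemma \ref{lbott}. Now use Theorem \ref{tA}(b). \eop

Call $\varpi\in P_+$ {\em small} if it is minuscule or equal to $\theta_s$. If
$\eta$ is a weight of $E_\varpi$ and $\alpha$ is a root, then
$(\eta,\alpha^\vee)\ge-1$ unless $\eta=-\alpha$. Hence, for $\lambda\in C$,
\begin{equation}\label{esmall}
\lambda+\eta\in\bar C,\quad\text{or}\quad\lambda+\eta=s_j\cdot\lambda
\text{ for some $j$ with }\la\lambda+\rho,\gamma_j\ra=1 .
\end{equation}

\begin{lem}\label{lsmall}
If $C\ne\{0\}$, then every small weight $\varpi$ is acyclic.
\end{lem}

\pf Let $\lambda,\nu\in C$, $E=E_\varpi(1)$ and $B_i=B_i(\C_\lambda\otimes E)$. By
(\ref{esmall}), $B_i=0$ for $i>0$ unless $\nu=\lambda$. So let $\nu=\lambda$. Then
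only $w=1$ and those $s_j$ with $\la\lambda+\rho,\gamma_j\ra=1$ can contribute to
(\ref{eB}). It suffices to prove that
$h_0(\lambda,\varpi;\lambda)\le\dim B_0-\dim B_1$.

If $\la\lambda+\rho,\gamma_j\ra=1$ for all $j$, then $\lambda=0$ and $C=\{0\}$. So
there is $j_0$ with $\la\lambda+\rho,\gamma_{j_0}\ra>1$. Let $x_0$ be the vertex of
$A$ at which the $\gamma_j$, $j\ne j_0$, vanish. Its stabilizer $W_0$ in $\hat W$ is
generated by the corresponding $s_j$. Let $\fl$ be the finite-dimensional
reductive algebra spanned by $\h$, $K$ and the $\hg_a$ with $a(x_0)=0$. Choose a
regular point $x\in A$ close to $x_0$. The simple roots of $\fl\cap\hn_x$ are then
simple for $\hn_x$. Hence the highest weight $\Lambda$ of $L_x[\lambda+\rho]$ is
regular and dominant for the dot action of $\fl$, with integral Weyl group $W_0$.
Let $M_\fl$ and $L_\fl$ be the Verma and irreducible $\fl$-modules of highest
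weight $\Lambda$.

By (\ref{esh1}) and (\ref{emove}), $h_0(\lambda,\varpi;\lambda)$ is the dimension
of the space of invariant forms on
$E\otimes M_x[\lambda+\rho]\otimes L_x[\lambda+\rho]'$. Such a form is determined
by its values on $E\otimes v\otimes v'$, where $v$ and $v'$ are the highest and
lowest weight vectors. These vectors generate the $\fl$-modules $M_\fl$ and
$L_\fl'$. Hence
$$h_0(\lambda,\varpi;\lambda)\le\dim\Hom_\fl(M_\fl,E^*\otimes L_\fl).$$
Since $\Lambda$ is dominant, $M_\fl$ is the projective cover of $L_\fl$ in the
category $\mathcal O$ of $\fl$, and $L_\fl$ occurs in no other Verma module
[H, Chapter 3]. So the right side is the coefficient of $\ch M_\fl$ in the
expansion of $\ch(E^*\otimes L_\fl)$ in Verma characters. Since $\Lambda$ is also
regular, $\ch L_\fl$ is the alternating sum of the Verma characters over the orbit
$W_0\cdot\Lambda$ (see [KW1, Theorem 1]). The coefficient is therefore
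$$\sum_{w\in W_0}\varepsilon(w)\dim E_{w\cdot\lambda-\lambda}=\dim B_0-\dim B_1,$$
as required. \eop

\begin{prop}\label{pfac}
Let $\varpi\in P_+$ be acyclic and $\nu\in C$. Let $M$ be a graded module with a
finite graded filtration whose factors are Verma modules $M(\eta)$, $\eta\in P$.
Then
$$
\dim H_i(V(\varpi),M;L(\nu))=\sum_{\xi\in C}N_{\varpi\xi}^\nu\dim H_i(V(0),M;L(\xi)).
$$
\end{prop}

\pf Set $Y=E_\varpi(1)\otimes L(\nu)'$. For each $\xi\in C$ choose a basis of the
invariant forms on $M(\xi)\otimes Y$. It has $N_{\varpi\xi}^\nu$ elements by
(\ref{eeuler}). By Corollary \ref{cquot}, each of them gives a $\hg$-map from $Y$
to the full dual of $L(\xi)$, which is the product of the $d$-eigenspaces of
$L(\xi)'$. It therefore gives a chain map from the standard complex of
$(\g[t,t^{-1}],\h)$ with coefficients in $M\otimes Y$ to the product of the
$d$-eigenspaces of the complex with coefficients in $M\otimes L(\xi)'$. The
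homology of the latter complex is finite-dimensional by (\ref{eB}), so taking the
product does not change it. By (\ref{esh1}) we obtain maps
$$
\Phi_M:H_*(V(\varpi),M;L(\nu))\longrightarrow
\bigoplus_{\xi\in C}H_*(V(0),M;L(\xi))^{\oplus N_{\varpi\xi}^\nu},
$$
compatible with the long exact sequences of graded short exact sequences in $M$.

Let $M=M(\eta)$. If $\eta\in C$, both sides are concentrated in degree zero. There
$\Phi_M$ is evaluation on a basis of the dual space, so it is an isomorphism. If
$\eta\in\bar C\setminus C$, both sides vanish by Lemma \ref{lbott}. By the same
lemma and the five lemma, $\Phi_{M(\eta)}$ is an isomorphism if and only if
$\Phi_{M(s_j\cdot\eta)}$ is. Hence $\Phi_{M(\eta)}$ is an isomorphism for all
$\eta\in P$. Induction on the length of the filtration completes the proof. \eop

\begin{thm}\label{tvan}
Let $\lambda,\mu,\nu\in C$. Then $H_i(V(\mu),M(\lambda);L(\nu))$ is zero for $i>0$
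and has dimension $N_{\mu\lambda}^\nu$ for $i=0$.
\end{thm}

\pf We first introduce a fourth point. For $\mu\in P_+$ let $X(n)$ act on
$E_\mu[u]=E_\mu\otimes\C[u]$ as $X\otimes u^n$. For $\lambda,\mu,\varpi\in P_+$
the construction (\ref{eB}), applied to
$\C_\lambda\otimes E_\mu[u]\otimes E_\varpi(1)$, gives a finite complex of free
$\C[u]$-modules of finite rank. Let $h_i(\lambda,\mu,\varpi;\nu)$ be the rank of
its $i$-th homology. For all but finitely many $u\in\C$, this is the dimension of
$$
F_i(\C_\lambda\otimes E_\mu(u)\otimes E_\varpi(1);\nu)\cong
H_i(\g[t],\g;E_\lambda(0)\otimes E_\mu(u)\otimes E_\varpi(1)\otimes L(\nu)').
$$
The isomorphism holds because, by Kostant's theorem and the Hochschild--Serre
spectral sequence, both sides are the multiplicity space of $E_\lambda^*$ in
$H_i(t\g[t];E_\mu(u)\otimes E_\varpi(1)\otimes L(\nu)')$. As in Lemma
\ref{lsym}(b), the right side is unchanged by an affine transformation of the
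three points $0,u,1$. Hence $h_i(\lambda,\mu,\varpi;\nu)$ is symmetric in
$\lambda,\mu,\varpi$. In particular
$h_i(\lambda,\mu;\nu)=h_i(\lambda,0,\mu;\nu)$ is symmetric in $\lambda,\mu$.

Set $M_n(\lambda,\mu)=\Ind(\C_\lambda\otimes E_\mu[u]/u^nE_\mu[u])$, graded by
giving $u$ the degree of $t$. It has a Verma filtration whose highest weights are
$\lambda+\eta+\ell\Lambda_0+m\delta$, where $0\le m<n$ and $\eta$ runs over the
weights of $E_\mu$ with multiplicity. When the above complex is reduced modulo
$u^n$, the torsion in its homology makes a bounded contribution. So by
(\ref{esh2}),
\begin{equation}\label{elim}
h_i(\lambda,\mu,\varpi;\nu)=\lim_{n\to\infty}\frac1n
\dim H_i(V(\varpi),M_n(\lambda,\mu);L(\nu)).
\end{equation}
If $\varpi$ is acyclic, Proposition \ref{pfac} now gives
\begin{equation}\label{efac}
h_i(\lambda,\mu,\varpi;\nu)=\sum_{\xi\in C}N_{\varpi\xi}^\nu\,h_i(\lambda,\mu;\xi).
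\end{equation}

By (\ref{eeuler}) it remains to prove that each $\mu'\in C$ is acyclic. We use
induction on $(\mu',\rho)$. By Lemma \ref{lsmall} we may assume that $\mu'$ is
neither zero nor minuscule. Then $(\mu',\theta_s^\vee)\ge2$, and $\theta_s$ is
acyclic. Let $\alpha$ be a positive short root of least height with
$(\mu',\alpha^\vee)\ge2$, and set $\mu=\mu'-\alpha$.

We claim that $\mu\in C$. Suppose that $(\alpha,\alpha_j^\vee)>0$. If
$\alpha=\alpha_j$, then $(\mu,\alpha_j^\vee)\ge0$ by the choice of $\alpha$.
Otherwise $(\alpha,\alpha_j^\vee)=1$, and $(\mu',\alpha_j^\vee)\ne0$, since if not
we could replace $\alpha$ by $s_j\alpha$. So $\mu$ is dominant. As
$(\alpha,\vartheta^\vee)\ge0$, the claim follows. By induction $\mu$ is acyclic,
and (\ref{efac}) gives
\begin{equation}\label{efour}
h_i(\lambda,\mu,\theta_s;\nu)=0\qquad(i>0,\ \lambda,\nu\in C).
\end{equation}

Consider $M_n(\mu,\theta_s)$. By the decomposition theorem of [DGK] and the
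linkage principle of [KK], it is a direct sum of submodules, one for each
$\hat W$-orbit of highest weights, and each Verma factor belongs to the summand of
its orbit. The weight $\alpha$ has multiplicity one in $E_{\theta_s}$. By
(\ref{esmall}), no other $\mu+\eta$ lies in $\hat W\cdot\mu'$. The stabilizer of
$\mu'$ is trivial. Hence each of the $n$ factors with highest weight
$\mu'+\ell\Lambda_0+m\delta$ is alone in its summand, and $M(\mu')^{\oplus n}$ is a
direct summand of $M_n(\mu,\theta_s)$. By symmetry, (\ref{elim}) and
(\ref{efour}),
$$
h_i(\lambda,\mu';\nu)=h_i(\mu',\lambda;\nu)\le h_i(\mu,\theta_s,\lambda;\nu)=0
$$
for $i>0$ and $\lambda,\nu\in C$. Thus $\mu'$ is acyclic. \eop

\begin{coro}\label{cord}
For $\mu_1,\mu_2,\nu\in C$ we have
$\dim H_0(L(\mu_1),L(\mu_2);L(\nu))=N_{\mu_1\mu_2}^\nu$.
\end{coro}

\pf By Theorem \ref{tvan} and Corollary \ref{cquot}, the $\fG$-invariant forms on
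$V(\mu_1)\otimes V(\mu_2)\otimes L(\nu)'$ form a space of dimension
$N_{\mu_1\mu_2}^\nu$, and they vanish on the maximal submodule of $V(\mu_2)$. By
the symmetry of Lemma \ref{lsym}(b), they also vanish on that of $V(\mu_1)$. \eop

We can now prove the main theorem. As in [DLM], $M_1\times M_2$ denotes the formal
sum of the irreducible $(L(\ell,0),\omega_z)$-modules with the fusion rules as
coefficients.

\begin{thm}\label{tmain}
Let $\g$ be any simple Lie algebra and $\ell$ any admissible level. In the
notation of (\ref{epar}), (\ref{ec}) and (\ref{eKW}), for all $\mu_1,\mu_2\in C$
and $\beta_1,\beta_2\in P^\vee$ we have
$$
L(\mu_1;\beta_1)\times L(\mu_2;\beta_2)=
\sum_{\nu\in C}N_{\mu_1\mu_2}^\nu\,L(\nu;\beta_1+\beta_2)
$$
if $c(\beta_1,\beta_2)=0$. If $c(\beta_1,\beta_2)>0$, the product is zero.
\end{thm}

\pf An invariant form is in particular $\h$-invariant. So $L(\lambda)$ can occur
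in the product only if $\lambda\in P-\kappa(\beta_1+\beta_2)$. By Lemma
\ref{lpar}, $\lambda=\lambda(\nu,\beta_1+\beta_2)$ for a unique $\nu\in C$. By
(\ref{eint}) and Theorem \ref{tshift}, the space of intertwining operators is dual
to $H_{-c}(L(\mu_1),L(\mu_2);L(\nu))$, where $c=c(\beta_1,\beta_2)$. This is zero
for $c>0$, and Corollary \ref{cord} gives its dimension for $c=0$. \eop

\begin{rem}
(a) For $\g=sl_2$ take $(\alpha_1,\beta_i)=k_i$ with $0\le k_i<q$. Then $c=0$ means
that $k_1+k_2<q$, and we recover the fusion rules of [DLM].

(b) At a boundary level, where $p=h^\vee$ and $q$ is prime to $r^\vee$, we have
$C=\{0\}$ and $w_x*\rho=\rho_{x/q}$. By (\ref{erho}),
$\lambda(0,\beta)=-\sum_{\alpha\in\Delta_+}\{(\alpha,\beta)/q\}\,\alpha$, where the
braces denote the fractional part. So in this case
$L(\lambda_1)\times L(\lambda_2)$ is $L(\lambda_1+\lambda_2)$ if
$\lambda_1+\lambda_2\in P_\ell$, and is zero otherwise.

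(c) As in [DLM], all three modules are highest weight modules. The theorem says
nothing about intertwining operators into weak modules which are not
$\Q_+$-graded, such as the spectral flows of relaxed modules in [CR].
\end{rem}

\section{The Verlinde formula}

The normalized characters of the $L(\lambda)$, $\lambda\in P_\ell$, span a
representation of $SL(2,\Z)$ ([KW2]; see [AE1] when $\vartheta\ne\theta$). Let $S$
be the matrix of $\tau\mapsto-1/\tau$. The numerator of $L(\mu;\beta)$ is
$\varepsilon(w_{z+\beta})=(-1)^{b(\beta)}$ times the alternating theta series over
the points $w*(\mu+\rho)-\kappa\beta$, $w\in\hat W$. Poisson summation puts the
formula of Kac and Wakimoto in the form
\begin{equation}\label{eS}
S_{\lambda(\mu,\beta),\lambda'}=s\,(-1)^{b(\beta)}
\exp\big(2\pi\ii(\beta,\lambda'+\rho)\big)J_{\lambda'}(\mu),
\end{equation}
where $s\ne0$ depends only on $\g$ and $\ell$, and
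$$
J_{\lambda'}(\eta)=\sum_{w\in W}\varepsilon(w)
\exp\big(-2\pi\ii(w(\eta+\rho),\lambda'+\rho)/\kappa\big).
$$
Since $\la\lambda'+\rho,a\ra\ne0$ for all real roots $a$, the Weyl denominator
formula gives $S_{0,\lambda'}\ne0$. The {\em Verlinde numbers} are
$$
\mathcal V_{\lambda_1\lambda_2}^{\lambda_3}=\sum_{\lambda'\in P_\ell}
\frac{S_{\lambda_1,\lambda'}S_{\lambda_2,\lambda'}(S^{-1})_{\lambda',\lambda_3}}{S_{0,\lambda'}} .
$$
Their evaluation, and the observation that they can be negative, go back to [KS]
and [MW]. For $sl_2$ the signs were explained in [CR] by means of spectral flow.
The following result interprets them, for every $\g$, in terms of the three
highest weight modules alone.

\begin{thm}
Let $\lambda_1=\lambda(\mu_1,\beta_1)$, $\lambda_2=\lambda(\mu_2,\beta_2)$,
$\lambda_3\in P_\ell$ and $c=c(\beta_1,\beta_2)$. Then
$H_i(L(\lambda_1),L(\lambda_2);L(\lambda_3))=0$ for $i<c$, and
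$$
\mathcal V_{\lambda_1\lambda_2}^{\lambda_3}=(-1)^c\dim H_c(L(\lambda_1),L(\lambda_2);L(\lambda_3)).
$$
\end{thm}

\pf Write $J=J_{\lambda'}$. The group $\hat W$ is generated by $W$ and the
translations by the vectors $q_\alpha\alpha^\vee$. Since
$\lambda'\in P+\kappa P^\vee$, we have $(q_\alpha\alpha^\vee,\lambda'+\rho)\in\Z$.
So $J(w\cdot\eta)=\varepsilon(w)J(\eta)$ for $w\in\hat W$, and the Weyl character
formula gives
$$
\frac{J(\mu_1)J(\mu_2)}{J(0)}=\sum_{\eta\in P}\dim(E_{\mu_1})_\eta\,J(\mu_2+\eta)
=\sum_{\nu\in C}N_{\mu_1\mu_2}^\nu J(\nu).
$$
By (\ref{eS}) this says that
$$
\frac{S_{\lambda_1,\lambda'}S_{\lambda_2,\lambda'}}{S_{0,\lambda'}}
=(-1)^c\sum_{\nu\in C}N_{\mu_1\mu_2}^\nu S_{\lambda(\nu,\beta_1+\beta_2),\lambda'} .
$$
If $\lambda_3=\lambda(\nu,\beta_1+\beta_2)$, the Verlinde number is thus
$(-1)^cN_{\mu_1\mu_2}^\nu$, and the assertions follow from Theorem \ref{tshift}
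and Corollary \ref{cord}. For any other $\lambda_3$ the Verlinde number is zero.
So is all the homology, since by Lemma \ref{lpar} the chain complex has no vector
of $\h$-weight zero. \eop

\begin{rem}
In higher rank even a positive Verlinde number need not be a fusion rule. Let
$\g=sl_3$ and $\ell=-3/2$. Then $\lambda(0,\rho)=-\rho/2$, $\lambda(0,2\rho)=0$ and
$c(\rho,\rho)=2$. So for $\lambda_1=\lambda_2=-\rho/2$ and $\lambda_3=0$ the
Verlinde number is $1$, while the fusion rule is $0$.
\end{rem}

\begin{thebibliography}{KRW}
\small
\bibitem[AM]{AM} D. Adamovi\'c and A. Milas, Vertex operator algebras associated
to modular invariant representations for $A_1^{(1)}$, {\em Math. Res. Lett.} 2
(1995).
\bibitem[AL]{AL} H. H. Andersen and N. Lauritzen, Twisted Verma modules, in
{\em Studies in Memory of Issai Schur}, Progr. Math. 210, 2003.
\bibitem[A1]{A1} T. Arakawa, Two-sided BGG resolutions of admissible
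representations, {\em Represent. Theory} 18 (2014).
\bibitem[A2]{A2} T. Arakawa, Rationality of admissible affine vertex algebras in
the category $\mathcal O$, {\em Duke Math. J.} 165 (2016).
\bibitem[AE1]{AE1} T. Arakawa and J. van Ekeren, Modularity of relatively rational
vertex algebras and fusion rules of principal affine $W$-algebras,
{\em Comm. Math. Phys.} 370 (2019).
\bibitem[AE2]{AE2} T. Arakawa and J. van Ekeren, Rationality and fusion rules of
exceptional $W$-algebras, {\em J. Eur. Math. Soc.} 25 (2023).
\bibitem[Ar]{Ar} S. Arkhipov, Algebraic construction of contragradient quasi-Verma
modules in positive characteristic, {\em Adv. Stud. Pure Math.} 40 (2004).
\bibitem[AY]{AY} H. Awata and Y. Yamada, Fusion rules for the fractional level
$\widehat{sl}(2)$ algebra, {\em Mod. Phys. Lett.} A7 (1992).
\bibitem[BF]{BF} D. Bernard and G. Felder, Fock representations and BRST
cohomology in $SL(2)$ current algebra, {\em Comm. Math. Phys.} 127 (1990).
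\bibitem[C]{C} T. Creutzig, Fusion categories for affine vertex algebras at
admissible levels, {\em Selecta Math.} 25 (2019).
\bibitem[CHY]{CHY} T. Creutzig, Y.-Z. Huang and J. Yang, Braided tensor categories
of admissible modules for affine Lie algebras, {\em Comm. Math. Phys.} 362 (2018).
\bibitem[CR]{CR} T. Creutzig and D. Ridout, Modular data and Verlinde formulae for
fractional level WZW models I, II, arXiv:1205.6513, arXiv:1306.4388.
\bibitem[D]{D} M. Demazure, A very simple proof of Bott's theorem,
{\em Invent. Math.} 33 (1976).
\bibitem[DGK]{DGK} V. Deodhar, O. Gabber and V. Kac, Structure of some categories
of representations of infinite-dimensional Lie algebras, {\em Adv. Math.} 45
(1982).
\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Vertex operator algebras
associated to admissible representations of $\hat{sl}_2$,
{\em Comm. Math. Phys.} 184 (1997).
\bibitem[FB]{FB} E. Frenkel and D. Ben-Zvi, {\em Vertex Algebras and Algebraic
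Curves}, 2nd ed., Amer. Math. Soc., 2004.
\bibitem[FGP]{FGP} P. Furlan, A. Ganchev and V. Petkova, An extension of the
character ring of $sl(3)$ and its quantisation, {\em Comm. Math. Phys.} 202
(1999).
\bibitem[GK]{GK} M. Gorelik and V. Kac, On simplicity of vacuum modules,
{\em Adv. Math.} 211 (2007).
\bibitem[GS]{GS} M. Gorelik and V. Serganova, Snowflake modules and Enright
functor for Kac--Moody superalgebras, {\em Algebra Number Theory} 16 (2022).
\bibitem[HL]{HL} Y.-Z. Huang and J. Lepowsky, A theory of tensor products for
module categories for a vertex operator algebra, III,
{\em J. Pure Appl. Algebra} 100 (1995).
\bibitem[H]{H} J. E. Humphreys, {\em Representations of Semisimple Lie Algebras in
the BGG Category $\mathcal O$}, Amer. Math. Soc., 2008.
\bibitem[KK]{KK} V. Kac and D. Kazhdan, Structure of representations with highest
weight of infinite-dimensional Lie algebras, {\em Adv. Math.} 34 (1979).
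\bibitem[KW1]{KW1} V. Kac and M. Wakimoto, Modular invariant representations of
infinite-dimensional Lie algebras and superalgebras,
{\em Proc. Natl. Acad. Sci. USA} 85 (1988).
\bibitem[KW2]{KW2} V. Kac and M. Wakimoto, Classification of modular invariant
representations of affine algebras, in {\em Infinite-Dimensional Lie Algebras and
Groups}, World Scientific, 1989.
\bibitem[KT]{KT} M. Kashiwara and T. Tanisaki, Characters of irreducible modules
with non-critical highest weights over affine Lie algebras, in
{\em Representations and Quantizations (Shanghai, 1998)}, 2000.
\bibitem[KRW]{KRW} K. Kawasetsu, D. Ridout and S. Wood, Admissible-level
$\mathfrak{sl}_3$ minimal models, {\em Lett. Math. Phys.} 112 (2022).
\bibitem[KS]{KS} I. G. Koh and P. Sorba, Fusion rules and (sub)modular invariant
partition functions in non-unitary theories, {\em Phys. Lett.} B215 (1988).
\bibitem[Ku]{Ku} S. Kumar, Fusion product of positive level representations and
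Lie algebra homology, in {\em Geometry and Physics}, Dekker, 1997.
\bibitem[Li]{Li} H. Li, The physics superselection principle in vertex operator
algebra theory, {\em J. Algebra} 196 (1997).
\bibitem[Lin]{Lin} X. Lin, Rationality of vertex operator superalgebras with
rational conformal weights, arXiv:2212.09934.
\bibitem[LW]{LW} J. Liu and X. Wang, Knizhnik--Zamolodchikov connection and a
Kazhdan--Lusztig correspondence at admissible levels, arXiv:2612.08440.
\bibitem[MW]{MW} P. Mathieu and M. Walton, Fractional-level Kac--Moody algebras
and nonunitary coset conformal theories, {\em Progr. Theor. Phys. Suppl.} 102
(1990).
\bibitem[T1]{T1} C. Teleman, Lie algebra cohomology and the fusion rules,
{\em Comm. Math. Phys.} 173 (1995).
\bibitem[T2]{T2} C. Teleman, Verlinde factorization and Lie algebra cohomology,
{\em Invent. Math.} 126 (1996).
\end{thebibliography}

\end{document}
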